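# The Query Complexity of Hierarchical Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant factor, how many queries to a graph are needed to find a $(1+\varepsilon)$-approximate hierarchical clustering under Dasgupta's objective. For simple graphs with $n$ vertices and $m\ge n$ edges the answer is
$$\Theta\Big(\min\Big\{m,\ (1+\varepsilon^{-2})\,n+(\varepsilon^{-1}+\varepsilon^{-2})\,\frac{n^4}{m^2}\Big\}\Big).$$
This holds for every $\varepsilon>0$, small or large, until the ratio is within a constant factor of the one that every tree achieves. The earlier bounds of Agarwal, Khanna, Li and Patil had a gap of $n^{o(1)}\varepsilon^{-3}$ and did not determine the dependence on the ratio. Our algorithm rests on a one-sided cut sparsifier that is built without logarithmic overhead. We also remove the dependence on the weight range for weighted graphs. Finally, for $n\le m\le n^{3/2}$, we show that estimating the optimal cost to within a small constant error is as hard as finding a tree. This answers the query-model version of a question of Agarwal et al. in that range.

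## 1 Introduction

A hierarchical clustering of a similarity graph $G=(V,E,w)$ is a rooted binary tree $T$ with leaf set $V$. Let $\ell_T(u,v)$ be the number of leaves below the lowest common ancestor of $u$ and $v$. Dasgupta [Das16] proposed minimizing
$$\mathrm{cost}_G(T)=\sum_{uv\in E}w_{uv}\,\ell_T(u,v).$$

Agarwal, Khanna, Li and Patil [AKLP22] showed that a good tree can be found without reading most of $G$. They work in the general graph model, which allows degree, neighbor and pair queries. Their algorithm finds a $(1+\varepsilon)$-approximation with $\tilde O(\varepsilon^{-3}(n+n^4/m^2))$ queries when $m\ge n^{4/3}$. They also show that polylogarithmic ratios require $\min\{m,n^4/m^2\}\cdot n^{-o(1)}$ queries, as well as $\Omega(n)$ queries. These results fix the exponent of $n$. They leave open the following question.

*What is the exact trade-off between the number of queries, the density of the graph, and the quality of the tree?*

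Let $Q(n,m,\varepsilon)$ be the least number of queries with which a randomized algorithm finds a $(1+\varepsilon)$-approximate tree, with probability at least $2/3$, in every simple unweighted graph with $n$ vertices and $m$ edges.

**Result 1.** *There is an absolute constant $c>0$ such that, whenever $m\ge n$, $\varepsilon>0$ and $1+\varepsilon\le cn^2/m$,*
$$Q(n,m,\varepsilon)=\Theta\big(\min\{m,\ (1+\varepsilon^{-2})n+(\varepsilon^{-1}+\varepsilon^{-2})n^4/m^2\}\big).$$

The restriction on $\varepsilon$ is needed, since every tree is an $(n^2/m)$-approximation. The table gives the worst case over $m$.

| Task | [AKLP22] | This paper |
|---|---|---|
| Constant ratio | between $n^{4/3-o(1)}$ and $\tilde O(n^{4/3})$ | $\Theta(n^{4/3})$ |
| Ratio $1+\varepsilon$, $n^{-1/4}\le\varepsilon\le1$ | $\tilde O(n^{4/3}\varepsilon^{-3})$ | $\Theta(n^{4/3}\varepsilon^{-2/3})$ |
| Ratio $\alpha$, $2\le\alpha=o(n)$ | $\tilde O(n^{4/3})$ | $\Theta(n^{4/3}\alpha^{-1/3})$ |
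| Weights in $[1,W]$, $n^{-1/5}\le\varepsilon\le 1$ | $\tilde O(n^{4/3}\varepsilon^{-4}\log W)$ | $\Theta(n^{4/3}\varepsilon^{-2/3})$ |
| Optimal cost, small constant error | open | $\Theta(n^{4/3})$ |

The algorithms of [AKLP22] succeed with high probability. Ours do so at the price of one factor of $\log n$ (Remark 1).

### 1.1 Overview of Algorithmic Results

Like [AKLP22], we sparsify the graph and then run an offline algorithm. A minimization algorithm needs only two things from the sparsifier. No cut may be much too small, and each *fixed* cut must not be too large in expectation. We call such a graph a one-sided sparsifier.

**Result 2.** *A one-sided sparsifier with multiplicative error $\eta$ and additive error $\delta n$ can be built with $O(n/\eta^2+n/(\eta\delta))$ queries in expectation.*

For comparison, the two-sided sparsifier of [AKLP22] takes $\tilde O(n/(\eta^2\delta))$ queries.

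Independent edge sampling cannot achieve Result 2 by itself. With a constant number of samples per vertex, a constant fraction of the vertices lose most of their degree. We therefore assign each vertex a *center* and restore its lost degree on a single edge to that center. There are few centers, so a union bound handles the cuts that keep every vertex with its center. Any other cut differs from one of these on a set of vertices that pays for itself through the restoring edges. A discrepancy bound controls the edges inside that set.

**Result 3.** *For arbitrary positive weights, with adjacency lists sorted by weight, $O(n^{4/3}\varepsilon^{-2/3}+n\varepsilon^{-2}\log^2n)$ queries suffice for every $\varepsilon\le1$.*

### 1.2 Overview of Lower Bounds

For large ratios we hide a few edges between cliques, as [AKLP22] do. We place the possible edges along an expander and switch them on independently, which removes the $n^{o(1)}$ loss.

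For ratios near $1$ we use the fact that all trees have the same cost on a complete graph. We plant a weak bisection in an otherwise uniform graph. A tree that is uncorrelated with the bisection then loses a definite amount, and we never need to identify the optimal tree.

Agarwal et al. ask whether the optimal *cost* can be estimated more cheaply than a tree can be found. We answer this by hiding a random 3-XOR instance among the cliques.

**Result 4.** *There is $\varepsilon_0>0$ such that, for $n\le m\le n^{3/2}$, estimating the optimal cost within a factor $1\pm\varepsilon_0$ takes $\Theta(\min\{m,n^4/m^2\})$ queries.*

### 1.3 Related Work

The closest work is [AKLP22]. We take from it the reduction to sparsifiers with additive error, the choice of that error from the density, and degree-preserving edge switches. Sublinear sparsification with additive error goes back to Lee [Lee14]. The decomposition of the cost by levels is due to Charikar and Chatziafratis [CC17]. Kapralov et al. [KKLMW25] estimate the cost of clusterable graphs, given labeled seed vertices.

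Holm et al. [HKTZZ19] proved that sampling $k\ge C\log n$ edges per vertex leaves $O(n/k)$ edges between components. Chen and Chen [CC26] recently extended this to all $k\ge2$. These theorems concern connectivity and non-adaptive sampling, whereas we approximate cut values and sample adaptively. The component potential of [CC26] plays a role similar to that of Lemma 4(i). Our centers are a variant of star contraction [AEGLMN22].

Lemma 5 follows the tradition of [FO05, BL06]. It counts sets through their spanning trees, using a lower bound of the kind proved by Alon [Alo90].

Garg, He and Papakonstantinou [GHP26] prove $\Omega(n/\varepsilon^2)$ query lower bounds for finding near-optimal bisections and maximum cuts. Our first instance in Section 5.4 is an analogue for hierarchies. The use of XOR constraints in query lower bounds comes from [BOT02], and the reduction from random constraints to graph partitioning comes from [Fei02].

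**Organization.** Section 2 contains preliminaries, and Section 3 reduces clustering to one-sided sparsification. Section 4 gives the algorithms. Sections 5 and 6 prove the lower bounds.

## 2 Notation and Preliminaries

Input graphs are simple. We write $d_v$ for the number of neighbors of $v$, and $\mathrm{vol}(B)=\sum_{v\in B}d_v$. The weight of the cut $(S,V\setminus S)$ is $w_G(S)$, and $E(S)$ is the set of edges inside $S$. We put $u_+=\max\{u,0\}$. The letters $C,C_0,C_1$ denote sufficiently large constants.

With $\ell_T(u,u)=0$, the function $\ell_T$ is an ultrametric. The *regret* of $T$ is $\mathrm{cost}_G(T)-\mathrm{OPT}(G)$. Restricting a tree to a subset of its leaves does not increase $\ell_T$.

**Fact 1** [Das16]. *Every binary tree has cost $(n^3-n)/3$ on the $n$-clique. Also, $\mathrm{OPT}$ is additive over disjoint unions.*

Thus the regret of a tree on a disjoint union is at least the sum of the regrets of its restrictions.

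**Lemma 1.** *For each tree $T$ on $n$ leaves there is a measure $\nu_T$ of total mass $2n$ on subsets of $V$ such that $\ell_T(u,v)=\int|1_S(u)-1_S(v)|\,d\nu_T(S)$.*

*Proof.* For $0\le s<n$, let $P_s$ be the partition into classes of the relation $\ell_T\le s$. Exactly $\ell_T(u,v)$ of these partitions separate $u$ from $v$. A uniformly random union of parts of $P_s$ cuts each separated pair with probability $1/2$. Take twice its law and sum over $s$. ∎

The next bound appears, with a better constant, in [AKLP22].

**Lemma 2.** *Every unweighted graph has $\mathrm{OPT}\ge m^2/n$.*

*Proof.* The $i$-th closest neighbor of a vertex is at distance more than $i$. So every tree costs at least $\frac14\sum_vd_v^2\ge m^2/n$. ∎

## 3 Hierarchical Clustering using One-Sided Sparsification

**Definition 1.** A random weighted graph $\tilde G$ on $V$ is a *one-sided $(\eta,\delta)$-sparsifier* of $G$ if

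- $\mathbb E\,w_{\tilde G}(S)\le(1+\eta)w_G(S)$ for every fixed $S$, and
- $\mathcal E:=\max_S\,[(1-\eta)w_G(S)-w_{\tilde G}(S)]$ satisfies $\mathbb E\,\mathcal E\le\delta n$.

**Lemma 3.** *Let $\tilde G$ be such a sparsifier with $\eta\le1/2$, and let $\Lambda=20\eta\,\mathrm{OPT}(G)+40\delta n^2$. With probability at least $0.9$,*
$$\mathrm{cost}_{\tilde G}(T)\ge(1-\eta)\mathrm{cost}_G(T)-\Lambda\ \text{ for all }T,\qquad \mathrm{OPT}(\tilde G)\le\mathrm{OPT}(G)+\Lambda .$$
*In that case every $\phi$-approximate tree for $\tilde G$ costs at most $\phi(\mathrm{OPT}(G)+2\Lambda)/(1-\eta)$ in $G$.*

*Proof.* Taking $S=\emptyset$ shows $\mathcal E\ge0$. By Lemma 1, $\mathrm{cost}_{\tilde G}(T)\ge(1-\eta)\mathrm{cost}_G(T)-2n\mathcal E$ for all $T$. Fix an optimal tree $T^*$ for $G$. Then
$$X=\mathrm{cost}_{\tilde G}(T^*)-(1-\eta)\mathrm{OPT}(G)+2n\mathcal E$$
is nonnegative, and Lemma 1 gives $\mathbb E[X+2n\mathcal E]\le\Lambda/10$. Markov's inequality gives both displayed bounds. The last claim follows by combining them. ∎

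## 4 Optimal Algorithms in the Query Model

**Theorem 1.** *Let $G$ be unweighted with $m\ge n$, and let $\varepsilon>0$. Using the number of queries in Result 1, one can build a weighted graph $\tilde G$ for which the following hold with probability at least $2/3$.*

*(a) Every $\phi$-approximate tree for $\tilde G$ is $(1+\varepsilon)\phi$-approximate for $G$.*

*(b) If $\varepsilon\le1$, then $\mathrm{OPT}(\tilde G)=(1\pm\varepsilon)\mathrm{OPT}(G)$.*

The theorem follows from the next one, which allows slightly varying weights for use in Section 4.4.

**Theorem 2.** *Let $G$ have edge weights $a_e\in[1,2]$ and known weighted degrees. For $0<\eta\le1/2$ and $\delta>0$, a one-sided $(\eta,\delta)$-sparsifier can be built with $O(n/\eta^2+n/(\eta\delta))$ degree and neighbor queries in expectation.*

*Proof of Theorem 1.* Query all degrees. If $m$ is the smaller term in Result 1, read the whole graph. Otherwise apply Theorem 2 with $\eta=\min\{\varepsilon,1\}/C$ and $\delta=\varepsilon m^2/(Cn^3)$. Stop if the number of queries exceeds ten times its expected bound. Lemmas 2 and 3 give (a) and (b). ∎

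**Remark 1.** To succeed with high probability, find $O(\log n)$ trees independently and return the best. To compare them, sample each adjacency-list entry with probability $\min\{1,Cn^2\log n/(\eta m)^2\}$. An edge contributes at most $n$ and every tree costs at least $m^2/n$. So a Chernoff bound estimates all the costs within $1\pm\eta$. The number of queries grows by a factor $O(\log n)$.

We now prove Theorem 2. We may discard isolated vertices.

### 4.1 Choosing Centers

**Lemma 4.** *With $O(n)$ expected queries one can compute a random map $z:V\to V$, with image $Z$, such that:*

*(i) $\mathbb E\,\mathrm{vol}(Z)=O(n)$;*

*(ii) $\mathbb E\sum_vd_v/d_{z(v)}=O(n)$;*

*(iii) for each fixed $S$, the set $B(S)=\{v:1_S(v)\ne1_S(z(v))\}$ satisfies $\mathbb E\,\mathrm{vol}(B(S))=O(w_G(S))$.*

*Proof.* Call $j(v)=\lfloor\log_2d_v\rfloor$ the *level* of $v$. We proceed in rounds until every vertex has a center. Let $U_i$ be the set of vertices without a center at the start of round $i\ge1$, and let $U_0=V$. Round $i$ works on the set $A_i=U_{i-1}$, which contains $U_i$.

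> **Round $i$.**
> 1. For each $x\in A_i$ and each level $j\ge j(x)$, give $x$ the mark $j$ independently with probability $\min\{1,3\cdot2^{-j}\}$. Read the adjacency list of every marked vertex.
> 2. Each $u\in A_i$ chooses a pointer. If some neighbor has the mark $j(u)$, it points to the first such neighbor (a *center pointer*). Otherwise it points to a uniformly random neighbor (a *random pointer*).
> 3. From each $v\in U_i$, follow the pointers. A center pointer to $x$ ends the walk with $z(v)=x$. For a random pointer $u\to u'$ there are three cases.
>    - If $u'\notin A_i$, the walk ends with $z(v)=z(u')$.
>    - If $u'\in A_i$ and $j(u')>j(u)$, the walk continues from $u'$.
>    - Otherwise the walk fails.

*One round.* Fix $A=A_i$, and consider the walks from all vertices of $A$. Levels increase along a walk, and the pointer of $u$ depends only on the marks $j(u)$ and on its own random choice. So each walk is a Markov chain.

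Let $b_u$ be the fraction of the neighbors of $u$ that lie in $A$ and have level at most $j(u)$. Since $d_u\ge2^{j(u)}$, the pointer of $u$ is random with probability at most $e^{-3b_u}$. By downward induction on the level, the walk from $u$ fails with probability at most
$$e^{-3b_u}(b_u+1/3)\le1/3.$$

Give the walk from $v$ the mass $d_v$. We claim that the expected mass following the random pointer from $u$ to any given neighbor is at most $1$. By upward induction on the level, the expected mass following the pointer of $u$ is at most $d_u+b_ud_u$. The claim follows from $(1+b_u)e^{-3b_u}\le1$. The expected mass following a center pointer from $u$ to a given neighbor is at most $2d_u\cdot3\cdot2^{-j(u)}\le12$.

*Queries.* The failure bound gives $\Pr[x\in A_i]\le3^{-(i-2)_+}$. A vertex $x\in A_i$ is marked with probability at most $12/d_x$. Summing over the rounds proves (i) and the bound on queries.

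*Paths.* Each $v$ is joined to $z(v)$ by a nonempty walk in $G$. It consists of the successful pointer walk from $v$, followed by the walk of $u'$ if it ended at some $u'\notin A_i$. Fix edge lengths $\lambda_e\ge0$, and let $L(v)$ be the length of this walk. Let $\beta_i$ be the expectation of $\sum d_vL(v)$ over the vertices that receive their center in round $i$.

The pointer steps of round $i$ contribute at most $26\cdot3^{-(i-2)_+}\sum_e\lambda_e$ to $\beta_i$. Inherited walks occur only for $i\ge3$. To bound them, condition on rounds $1,\dots,i-2$. These determine $A_i$, and the pointers of round $i$ are then independent of round $i-1$. Each $v\in A_i$ lies in $U_i$ with probability at most $1/3$. So inherited walks contribute at most
$$\tfrac13\,\mathbb E\sum_{u'\notin A_i}L(u')\,|N(u')\cap A_i|\ \le\ \tfrac13\sum_{h\le i-2}3^{-(i-2-h)}\beta_h .$$
Here $N(u')$ is the neighborhood of $u'$. The inequality holds because, given rounds $1,\dots,h$, a vertex lies in $A_i$ with probability at most $3^{-(i-2-h)}$.

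Summing over $i\le I$ gives $\sum_{i\le I}\beta_i\le65\sum_e\lambda_e+\frac12\sum_{i\le I}\beta_i$. Hence
$$\mathbb E\sum_vd_vL(v)\le130\sum_e\lambda_e.$$
For (ii), take $\lambda_{uv}=1/d_u+1/d_v$, whose sum is at most $n$. For (iii), let $\lambda$ be the indicator of the cut. ∎

### 4.2 The Sparsification Algorithm

Fix $k\ge\eta^{-2}$. Let $s_v$ be the weighted degree of $v$.

> **Sparsify.**
> 1. Compute the map $z$ of Lemma 4. Let $\theta_v$ be the largest power of two not exceeding $\min\{d_v,d_{z(v)}\}$. Put $\theta_{uv}=\min\{\theta_u,\theta_v\}$.
> 2. Keep each edge $e$ independently with probability $p_e=\min\{1,k/\theta_e\}$, giving it weight $a_e/p_e$. Let $\hat s_v$ be the resulting weighted degree of $v$.
> 3. For each $v\ne z(v)$, add an edge between $v$ and $z(v)$ of weight $(s_v-\hat s_v)_++C_0\eta d_v$.

To carry out Step 2, let each edge be owned by its endpoint with the smaller $\theta$, breaking ties by name. Each $v$ probes every entry of its list with probability $\min\{1,k/\theta_v\}$ and keeps the probed edges that it owns. Put $R=\sum_vd_v/\theta_v$. The expected number of probes is at most $k\,\mathbb ER$, which is $O(nk)$ by Lemma 4(ii).

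Let $\xi_e$ indicate that $e$ is kept, and put $W_e=a_e(\xi_e/p_e-1)$. If $\theta_e\le k$ then $W_e=0$. Otherwise $|W_e|\le2\theta_e/k$ and $\mathbb EW_e^2\le4\theta_e/k$, so
$$\mathbb Ee^{tW_e}\le\exp(4t^2\theta_e/k)\qquad\text{for }|t|\le k/(2\theta_e).\tag{1}$$
We use the following lemma, which is proved in Section 4.3.

**Lemma 5.** *Let $H$ be a simple graph with $M$ edges and maximum degree at most $D$, and let $1\le k\le D$. Define $W_e$ as above with $p_e=k/D$ for all $e$. Then*
$$\mathbb E\max_{r\in\{-1,0,1\}^{V(H)}}\Big[\sum_{uv\in E(H)}W_{uv}r_ur_v-\frac{C_1D}{\sqrt k}\,|\mathrm{supp}\,r|\Big]=O(M/D^2).$$

*Proof of Theorem 2.* We show that the output is a one-sided $(O(\eta),O(1/(\eta k)))$-sparsifier. The theorem then follows by rescaling $\eta$ and taking $k=O(\eta^{-2}+1/(\eta\delta))$.

*The upper bound.* Given $z$, Step 2 is unbiased, and $\mathbb E|s_v-\hat s_v|\le\sqrt{4d_v\theta_v/k}\le2\eta d_v$. The edge added for $v$ crosses $S$ exactly when $v\in B(S)$. So Lemma 4(iii) gives $\mathbb E\,w_{\tilde G}(S)\le(1+O(\eta))w_G(S)$.

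*The lower bound.* Condition on $z$. For a set $S$, put $x=1_S$, $y_v=x_{z(v)}$ and $r=x-y$. The support of $r$ is $B=B(S)$. Every edge $uv$ satisfies
$$(x_u-x_v)^2=1[y_u\ne y_v]\big(1-2\cdot1_B(u)-2\cdot1_B(v)\big)+1_B(u)+1_B(v)-2r_ur_v .$$
Multiply by $W_{uv}$ and sum over the edges. The terms $1_B(u)+1_B(v)$ give $\sum_{v\in B}(\hat s_v-s_v)$, and Step 3 compensates for any deficit in this sum.

For each power of two $\theta>k$, let $E_\theta=\{e:\theta_e=\theta\}$. Let $X_{v,\theta}$ be the sum of $W_e$ over the edges of $E_\theta$ at $v$ that are cut by $y$. We obtain
$$w_{\tilde G}(S)-w_G(S)\ge C_0\eta\,\mathrm{vol}(B)-\sum_\theta(I_\theta+2J_\theta),\tag{2}$$
where
$$I_\theta=\sum_v\big(2\cdot1_B(v)-\tfrac12\big)X_{v,\theta},\qquad J_\theta=\sum_{uv\in E_\theta}W_{uv}r_ur_v .$$

*The terms $I_\theta$.* Put $t=\eta k/(50\theta)$ and $g(X)=-X/2+(2X-1/t)_+$. Then
$$I_\theta\le\sum_vg(X_{v,\theta})+\frac1t\,|\{v\in B:\theta_v\ge\theta\}|.$$
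Since $e^{(u-1)_+}\le\cosh u$, we have $e^{tg(X)}\le\frac12(e^{3tX/2}+e^{-5tX/2})$.

Fix $y$, and let $n_\theta(y)$ be the number of edges of $E_\theta$ that it cuts. For either $\tau\in\{0,1\}$, the variables $X_{v,\theta}$ with $y_v=\tau$ involve disjoint sets of edges, so they are independent. By (1),
$$\mathbb E\exp\Big(t\sum_{v:\,y_v=\tau}g(X_{v,\theta})\Big)\le\exp\big(25t^2\theta\,n_\theta(y)/k\big)=\exp\big(t\eta\,n_\theta(y)/2\big).$$
On the endpoints of $E_\theta$, the vector $y$ is determined by the values of $x$ on $Z_\theta=\{u\in Z:d_u\ge\theta\}$. So there are at most $2^{|Z_\theta|}$ cases. Jensen's inequality, applied for each $\tau$, gives
$$\mathbb E\max_y\Big[\sum_vg(X_{v,\theta})-\eta\,n_\theta(y)\Big]\le\frac{2|Z_\theta|}t .$$

Now sum over the powers of two $\theta$. We use $\sum_\theta n_\theta(y)\le w_G(S)+\mathrm{vol}(B)$ and $1/(\eta k)\le\eta$. For all $S$ simultaneously,
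$$\sum_\theta I_\theta\le\eta\,w_G(S)+101\eta\,\mathrm{vol}(B)+\mathcal E_1,\qquad\mathbb E\,\mathcal E_1\le\frac{200\,\mathrm{vol}(Z)}{\eta k}.$$

*The terms $J_\theta$.* Let $d_v^\theta$ be the degree of $v$ in $E_\theta$. Split $v$ into $\lceil d_v^\theta/\theta\rceil$ copies, each of degree at most $\theta$. Give each copy the value $r_v$, and apply Lemma 5 with $D=\theta$.

If $d_v^\theta>0$ then $\theta\le d_v$. Hence $\sum_\theta\theta\lceil d^\theta_v/\theta\rceil\le3d_v$. Also $\sum_\theta|E_\theta|/\theta^2\le R/k$. So for all $S$ simultaneously,
$$\sum_\theta J_\theta\le3C_1\eta\,\mathrm{vol}(B)+\mathcal E_2,\qquad\mathbb E\,\mathcal E_2=O(R/k).$$

Take $C_0=101+6C_1$. Then (2) gives $w_{\tilde G}(S)\ge(1-\eta)w_G(S)-\mathcal E_1-2\mathcal E_2$ for all $S$. Averaging over $z$, Lemma 4(i) and (ii) give $\mathbb E[\mathcal E_1+2\mathcal E_2]=O(n/(\eta k))$. ∎

### 4.3 Proof of the Discrepancy Bound

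We may assume that $H$ has at most $2M$ vertices. A depth-first encoding shows that it has at most $2M(4D)^{s-1}$ subtrees with $s$ vertices.

**Claim.** *For $\delta>0$, at most $2M(8e^2D/\delta)^s$ sets of size $s$ induce a connected subgraph of minimum degree at least $\delta$.*

*Proof.* Order such a set at random. Let $q_v$ be the number of neighbors of $v$ that precede it. If $v$ has degree $d$ in the set, then $q_v$ is uniform on $\{0,\dots,d\}$. Hence
$$\mathbb E\ln\max\{1,q_v\}=\frac{\ln d!}{d+1}\ge\ln\delta-2 .$$
So for some order there are at least $(\delta/e^2)^s$ forests in which every vertex with $q_v>0$ picks one earlier neighbor. Each forest extends to a spanning tree, and a spanning tree contains at most $2^s$ forests. The set therefore has at least $(\delta/(2e^2))^s$ spanning trees. Divide the total number of subtrees by this. ∎

*Proof of Lemma 5.* Let $I=\lceil\log_2k\rceil$ and $\delta_i=D2^{-i}$. Given $r$ with support $B$, and $0\le i\le I$, let $B_i$ be the largest subset of $B$ in which every vertex has more than $\delta_i$ neighbors. Thus $B_0=\emptyset$. Put $B_{I+1}=B$.

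The *layers* $F_i=E(B_i)\setminus E(B_{i-1})$, for $1\le i\le I+1$, partition $E(B)$. We can obtain $B_{i-1}$ from $B$ by repeatedly deleting a vertex of degree at most $\delta_{i-1}$. Charging each edge to the endpoint deleted first gives
$$|E(S)\setminus E(S\cap B_{i-1})|\le\delta_{i-1}|S|\qquad\text{for all }S\subseteq B.\tag{3}$$

*Layers $i\le I$.* A *witness* of size $s$ consists of the following:

- a set $S$ of size $s$ inducing a connected subgraph of minimum degree more than $\delta_i$;
- a subset $S'\subseteq S$ with $|E(S)\setminus E(S')|\le\delta_{i-1}s$;
- a sign $r_v$ for each $v\in S$.

Its value $X$ is the sum of $W_{uv}r_ur_v$ over $E(S)\setminus E(S')$. By (3), each component of $H[B_i]$ gives a witness, and their values add up to the contribution of $F_i$. By the Claim there are at most $2Me^{O(is)}$ witnesses of size $s$.

Put $t_i=2^{i/4}\sqrt k/(4D)$, which is at most $k/(2D)$. By (1), $\mathbb Ee^{t_iX}\le e^s$. Therefore
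$$\mathbb E(X-Cis/t_i)_+\le4De^{s-Cis}.$$
A witness has $s>\delta_i$, so $is\ge i+\log_2s\ge\log_2D$. For large $C$, the expected excess summed over all witnesses of layer $i$ is at most
$$O(MD)\sum_{s>\delta_i}2^{-4is}=O(M/D^3).$$
Also $\sum_iCi/t_i=O(D/\sqrt k)$. So these $I=O(D)$ layers contribute at most $O(D/\sqrt k)|B|$, plus an error that does not depend on $r$ and has mean $O(M/D^2)$.

*The last layer $F=F_{I+1}$.* Since $\delta_I\le D/k$, (3) gives
$$\sum_{e\in F}|W_e|\le\frac{2D}k\Big(|B|+\sum_{e\in F}\xi_e\Big).\tag{4}$$
A witness is now a subtree $\Upsilon$ of $H$ on a set $S$ of size $s\ge2$, together with $S'\subseteq S$ satisfying $|E(S)\setminus E(S')|\le Ds/k$. Let $Y$ count the kept edges of $E(S)\setminus E(S')$ outside $\Upsilon$.

Each nontrivial component of the kept edges of $F$ gives a witness in which all of $\Upsilon$ is kept. The component has at most $s+Y$ edges. With $\tau=10+4\ln k$, it follows that
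$$\sum_{e\in F}\xi_e\le(1+\tau)|B|+\sum_{\text{witnesses}}1[\Upsilon\text{ is kept}]\,(Y-\tau s)_+ .$$
The expected number of witnesses of size $s$ with $\Upsilon$ kept is at most $2M(8k)^s$. The variable $Y$ is independent of the edges of $\Upsilon$, and its mean is at most $\min\{s,s^2k/D\}$. Put $b=e\max\{1,D/(sk)\}$. Then
$$\mathbb E(Y-\tau s)_+\le\mathbb E\,b^{Y-\tau s}\le e^{es}b^{-\tau s}\le e^{(e-\tau)s}(sk/D)^3 .$$
Since $8ke^{e-\tau}\le k^{-3}/2$, the sum over witnesses has mean $O(M/D^3)$. So (4) is at most $O(D/\sqrt k)|B|$, plus an error that does not depend on $r$ and has mean $O(M/D^2)$. ∎

### 4.4 Extension to Weighted Graphs

We use the weighted model of [AKLP22]. Adjacency lists are sorted by weight, and a neighbor query also returns the weight. That paper shows that sublinear algorithms can fail without the ordering.

**Theorem 3.** *For arbitrary positive weights and $0<\varepsilon\le1$, the conclusions of Theorem 1 hold with $O(n^{4/3}\varepsilon^{-2/3}+n\varepsilon^{-2}\log^2n)$ queries.*

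*Proof.* We may assume $\varepsilon\ge1/n$, since otherwise we can read the graph. It suffices to achieve error $O(\varepsilon)$.

Find the largest weight $w_{\max}$ with $O(n)$ queries, and note that $\mathrm{OPT}\ge w_{\max}$. Discard the edges lighter than $\varepsilon w_{\max}/n^3$. This changes every cost by at most $\varepsilon\,\mathrm{OPT}$. Round the other weights up to powers of $1+\varepsilon$. Binary searches reveal the rounded weight of every list entry with $O(n\varepsilon^{-1}\log^2n)$ queries.

Split the edges into $O(\log n)$ classes, where class $i$ consists of $m_i$ edges with weights in $[2^i,2^{i+1})$. We now have query access to each class and know its weighted degrees. By Lemma 2, $\Gamma=\sum_i2^im_i^2/n$ is at most the optimum of the rounded graph.

Put $q=n^{4/3}\varepsilon^{-2/3}$ and $\rho_i=2^iq^2/(n\Gamma)$, so that $m_i\le q/\sqrt{\rho_i}$. If $\rho_i\ge1$, read class $i$ completely. Otherwise rescale it and apply Theorem 2 with $\eta=\varepsilon/C$ and $\delta_i=n/(\varepsilon q\sqrt{\rho_i})$. This costs $O(n/\varepsilon^2+q\sqrt{\rho_i})$ queries, and $2^i\delta_in^2=\varepsilon\Gamma\sqrt{\rho_i}$.

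The $\rho_i$ form a geometric sequence. So these steps take $O(q+n\varepsilon^{-2}\log n)$ queries in total. The sum of the resulting graphs is a one-sided $(\eta,\delta)$-sparsifier with $\delta n^2=O(\varepsilon\Gamma)$. Lemma 3 finishes the proof. ∎

## 5 Tight Query Lower Bounds

**Theorem 4.** *Under the hypotheses of Result 1,*
$$Q(n,m,\varepsilon)=\Omega\big(\min\{m,\ (1+\varepsilon^{-2})n+(\varepsilon^{-1}+\varepsilon^{-2})n^4/m^2\}\big).$$

We prove four lower bounds:

- (L1) $\Omega(n)$;
- (L2) $\Omega(\min\{m,\ n^4/((1+\varepsilon)m^2)\})$;
- (L3) $\Omega(\min\{m,\ n/\varepsilon^2\})$, for $\varepsilon$ below an absolute constant;
- (L4) $\Omega(\min\{m,\ n^4/(\varepsilon^2m^2)\})$, for $\varepsilon$ below an absolute constant.

Together they give the theorem. By Yao's principle we consider deterministic algorithms on random inputs.

Each hard graph $H$ has a fixed number of vertices, at most $n/2$, and a fixed number of edges, at most $m$. We pad it to exactly $n$ vertices and $m$ edges with a fixed subgraph of a union of cliques of size $\lceil8m/n\rceil+1$. The padding has optimum $O(m^2/n)$.

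In this section $\mathrm{OPT}(H)=O(m^2/n)$ with probability at least $0.99$. So it suffices to force regret $C\varepsilon m^2/n$ on $H$, for a prescribed constant $C$, with probability at least $0.9$.

### 5.1 A Linear Lower Bound

Take $\lfloor n/(2s)\rfloor$ disjoint cliques of size $s=\lceil2m/n\rceil$. Assign their $n'$ positions to the vertices by a uniformly random bijection, and order the adjacency lists by position. The graph has $\Theta(m)$ edges.

A query can be answered by revealing the positions of two vertices. After at most $n'/8$ queries, at least half of the edges join two unrevealed positions. Given what has been revealed, each such edge is a uniformly random pair among at least $3n'/4$ vertices.

In any tree, at most $n'/100$ vertices lie within distance $n'/100$ of a given vertex. So each such edge is this short with probability at most $1/50$. By Markov's inequality, the output costs $\Omega(nm)$ with probability at least $0.9$. Since $(1+\varepsilon)m^2/n\le c\,nm$, this proves (L1) for small $c$.

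For the rest of the section, $d$ is the largest multiple of $4$ not exceeding $m/n$. We may assume that $d$ exceeds any given constant, since otherwise (L1) already gives $\Omega(m)$. By the choice of $c$, the same holds for $n/d$.

### 5.2 Switches and Blocks

A *switch*, when active, replaces edges $aa',bb'$ by $ab,a'b'$ in the same adjacency-list positions. In our constructions no pair of vertices belongs to two switches. Degrees are then fixed, and every query can be answered by reading the state of at most one switch.

A *block* is a clique whose size is a multiple of $4$ and at least $d$. Fix an integer $h\le d/2$. In a block $A$, choose $|A|/4$ edge-disjoint perfect matchings and cut them into matchings of $h$ edges. This gives at least $|A|^2/(16h)$ matchings, which we call *ports*.

A *link* between two blocks consists of $h$ switches that pair the edges of a port of one block with those of a port of the other. Each port is used at most once, and each pair of blocks has at most one link.

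Let $K$ be the disjoint union of the blocks, and let $H$ be the graph after switching. Let $Y_{AB}$ be the number of active switches between $A$ and $B$. Let $D_T(A,B)$ be the average of $\ell_T(a,b)$ over $a\in A$ and $b\in B$. Put
$$\Sigma(T)=2\sum_{\{A,B\}}Y_{AB}D_T(A,B).$$

**Lemma 6.** *Suppose that each vertex of each block $A$ lies in at most $\kappa|A|$ active switches. Then*
$$|\mathrm{cost}_H(T)-\mathrm{cost}_K(T)-\Sigma(T)|\le4\kappa\,\mathrm{cost}_K(T).$$
*In particular, $\mathrm{cost}_H(T)\ge\Sigma(T)$ always. If every block is a subtree of $T$, then $\mathrm{cost}_H(T)\le\mathrm{cost}_K(T)+\Sigma(T)$.*

*Proof.* For $a\in A$, let $r_a$ be the average of $\ell_T(a,a')$ over $a'\in A$. The triangle inequality gives $|\ell_T(a,b)-D_T(A,B)|\le r_a+r_b$ and $\ell_T(a,a')\le r_a+r_{a'}$. So an active switch changes the cost by $2D_T(A,B)$, up to an error of $2(r_a+r_{a'}+r_b+r_{b'})$. Sum these errors using $\sum_A|A|\sum_{a\in A}r_a=2\,\mathrm{cost}_K(T)$.

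The second claim follows because $\kappa=1/4$ is always admissible. For the third, $\ell_T(a,b)=D_T(A,B)$ when $A$ and $B$ are subtrees. ∎

When there are $N$ blocks, all of size $d$, Fact 1 gives
$$d^2\sum_{\{A,B\}}D_T(A,B)=\frac{(Nd)^3-Nd}3-\mathrm{cost}_K(T).\tag{5}$$

### 5.3 Lower Bound for Large Ratios

We prove (L2). Put $h=\lceil C(1+\varepsilon)d^3/n\rceil$. The bound we want is $\Omega(nd/h)$, which follows from (L1) if $h>d/2$. So assume $h\le d/2$. Take $N=\lfloor n/(2d)\rfloor$ blocks of size $d$, and put $\Delta=\lfloor d^2/(16h)\rfloor$. Then $\Delta\le N$, and $\Delta$ exceeds any given constant.

We use the standard fact that, for all such $\Delta$ and $N$, there is a simple graph on $N$ vertices with maximum degree at most $\Delta$ in which every cut has $\Omega(\Delta\min\{|S|,|\bar S|\})$ edges. It can be obtained by blowing up the vertices of a bounded-degree expander [HLW06]. Place a link on each edge of this graph. Activate each link as a whole, independently with probability $1/(2\Delta)$.

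*The optimum.* Counting paths shows that the component of a block under the active links contains at most $2$ blocks in expectation. A component with $s$ blocks costs at most $s^2d^3$. Hence $\mathbb E\,\mathrm{OPT}(H)\le2Nd^3=O(m^2/n)$.

*The output.* By Lemma 1, applied with a random representative of each block, $D_T$ is a nonnegative combination of cut metrics on the blocks. Also $\mathrm{cost}_K(T)\le N^2d^3/2$. Expansion and (5) therefore give, for every $T$,
$$\sum_{\text{links }AB}D_T(A,B)=\Omega\Big(\frac\Delta N\sum_{\{A,B\}}D_T(A,B)\Big)=\Omega(\Delta N^2d).$$
Each term is at most $Nd$. So if the algorithm reads at most a small constant times $\Delta N$ links, the unread links carry at least half of this sum.

Given the transcript, the unread links are still active independently with probability $1/(2\Delta)$. By Chebyshev's inequality, the active ones carry $\Omega(N^2d)$ with probability $1-O(1/N)$. Lemma 6 then gives
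$$\mathrm{cost}_H(T)=\Omega(hN^2d)=\Omega(C(1+\varepsilon)m^2/n).$$
Thus $\Omega(\Delta N)=\Omega(nd/h)$ queries are needed.

### 5.4 Lower Bounds for Ratios Near One

Both remaining instances use the following distribution. Choose $\sigma\in\{\pm1\}^N$ uniformly. For each pair $i<j$, draw $h$ independent bits of mean $\pi(1+\eta\sigma_i\sigma_j)$, and let $Y_{ij}=Y_{ji}$ be their sum. We assume $\pi,\eta\le1/2$ and $Nh\pi\ge1$.

**Lemma 7.** *(a) With probability at least $1-2^{-N}$, all $g,g'\in[-1,1]^N$ satisfy*
$$\Big|\sum_{i\ne j}(Y_{ij}-\mathbb E[Y_{ij}\mid\sigma])g_ig'_j\Big|=O\big(N\sqrt{Nh\pi}\big).$$
*(b) Suppose an algorithm reads $q$ bits in expectation and outputs numbers $f_{ij}\in[-1,1]$. Then*
$$\Pr\Big[\sum_{i<j}\sigma_i\sigma_jf_{ij}\le-N^2/100\Big]=O\Big(\frac{\pi\eta^2q+1}N\Big).$$

*Proof.* For (a), it suffices to consider the $4^N$ pairs of sign vectors. Each sum has variance $O(N^2h\pi)$, so Bernstein's inequality and a union bound apply.

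For (b), compare with the experiment in which all bits have mean $\pi$, independently of $\sigma$. There $f$ is independent of $\sigma$. The bounded differences inequality shows that the event has probability $p_0=e^{-\Omega(N)}$. By the chain rule, the relative entropy of the true law of $\sigma$ and the transcript with respect to this experiment is at most $2\pi\eta^2q$. By data processing, the true probability is at most $(2\pi\eta^2q+\ln2)/\ln(1/p_0)$. ∎

Each instance consists of $\mu$ independent copies of a gadget with $N$ large. Suppose the algorithm reads at most a small constant times $\mu N/(\pi\eta^2)$ bits. Apply Lemma 7(b) to each copy, treating the other copies as internal randomness, and average over the copies. The event in (b) then occurs in an expected fraction at most $0.01$ of them.

We will show that a copy has large regret outside this event and a further event of probability $0.01$. By Markov's inequality, with probability at least $0.9$ half of the copies have large regret, and these regrets add.

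**Proof of (L3).** Let $N=d$, $h=1$, $\pi=1/2$ and $\eta=C\max\{\varepsilon,d^{-1/2}\}$. The gadget has vertices $i^+,i^-$ for $1\le i\le d$. It contains the edges $i^+j^+,i^-j^-$ if $Y_{ij}=1$, and the edges $i^+j^-,i^-j^+$ otherwise. Each pair $i<j$ is thus one switch. Take $\mu=\lfloor n/(4d)\rfloor$ copies. Their total optimum is $O(nd^2)$.

For a tree $T$ on one gadget, put
$$f_{ij}=\ell_T(i^+,j^+)+\ell_T(i^-,j^-)-\ell_T(i^+,j^-)-\ell_T(i^-,j^+).$$
Then $|f_{ij}|\le4d$. Lemma 1 gives $f_{ij}=-2\int g_ig_j\,d\nu_T$, where $g_i=1_S(i^+)-1_S(i^-)$.

Up to $O(d^2)$, the cost of $T$ is half its cost on the $2d$-clique plus $\sum_{i<j}(Y_{ij}-\frac12)f_{ij}$. By Fact 1 and Lemma 7(a), all trees satisfy
$$\mathrm{cost}(T)=\text{const}+\frac\eta2\sum_{i<j}\sigma_i\sigma_jf_{ij}\pm O(d^{5/2}).$$
A tree whose root separates $\{i^{\sigma_i}:1\le i\le d\}$ from the rest has $\sigma_i\sigma_jf_{ij}\le-2d$ for every pair. Its sum is at most $-d^2(d-1)$. Outside the event of Lemma 7(b), applied to $f/(4d)$, the output has sum at least $-d^3/25$.

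Since $\eta\ge C/\sqrt d$, the regret on the gadget is $\Omega(\eta d^3)$. The total regret is $\Omega(C\varepsilon m^2/n)$. Hence $\Omega(\mu d/\eta^2)=\Omega(\min\{m,n/\varepsilon^2\})$ queries are needed.

**Proof of (L4).** Put $h=\lceil\max\{\varepsilon^{-2},d^3/n\}\rceil$. If $h>d/2$, then $d=O(\varepsilon^{-2})$ or $d=\Omega(\sqrt n)$. In either case (L4) follows from (L3). So assume $h\le d/2$, and put
$$N=\lfloor d^2/(16h)\rfloor,\qquad\pi=1/N,\qquad\eta=C\varepsilon.$$
Then $N=\Omega(d)$, $Nd\le n/16$ and $\eta\ge C/\sqrt h\ge C/\sqrt d$.

The gadget consists of $N$ blocks of size $d$, with a link between every pair. The $h$ switches between blocks $i$ and $j$ are controlled by the $h$ bits of that pair. Take $\mu=\lfloor n/(2Nd)\rfloor$ copies. By Lemma 6, each copy has expected optimum $O(Nd^3+N^2hd)=O(Nd^3)$.

A vertex lies in $O(1)$ active switches in expectation, and the gadget has at most $d^3$ vertices. So Lemma 6 applies with $\kappa=O(\log d/d)$ with probability $1-1/d$. Write $D_{ij}$ for the value of $D_T$ on blocks $i,j$. By Lemma 1,
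$$D_{ij}=\int\big(g_i(1-g_j)+g_j(1-g_i)\big)\,d\nu_T,$$
where $g_i$ is the fraction of block $i$ lying in $S$. Combining Lemma 6, Lemma 7(a) and (5), all trees satisfy
$$\mathrm{cost}(T)=\text{const}+\Big(1\pm O\Big(\frac{\log d}d\Big)\Big)\mathrm{cost}_K(T)+\frac{2h\eta}N\sum_{i<j}\sigma_i\sigma_jD_{ij}\pm O(N^2d\sqrt h).$$

Consider a tree whose root splits the blocks according to $\sigma$, with every block a subtree. It minimizes $\mathrm{cost}_K$, at value $O(Nd^3)$. With probability tending to $1$ as $N$ grows, both sides have $(\frac12\pm o(1))N$ blocks. The sum for this tree is then at most $-(\frac18-o(1))N^3d$.

Outside the event of Lemma 7(b), applied to $D_{ij}/(Nd)$, the output has sum at least $-N^3d/100$. Since $hN=\Theta(d^2)$, the regret on the gadget is at least
$$\Omega(\eta Nd^3)-O(Nd^3/\sqrt h)-O(Nd^2\log d)=\Omega(\eta Nd^3).$$
The total regret is $\Omega(C\varepsilon m^2/n)$. The number of queries needed is
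$$\Omega(\mu N^2/\eta^2)=\Omega\big(nd/(h\varepsilon^2)\big)=\Omega\big(\min\{m,n^4/(\varepsilon^2m^2)\}\big).$$
This completes the proof of Theorem 4. ∎

## 6 A Lower Bound for Estimating the Optimal Cost

**Theorem 5.** *There is $\varepsilon_0>0$ with the following property. For all large $n$ and $n\le m\le n^{3/2}$, outputting a number in $(1\pm\varepsilon_0)\mathrm{OPT}(G)$ with probability at least $2/3$ requires $\Omega(\min\{m,n^4/m^2\})$ queries.*

Theorem 1(b) gives the matching upper bound, because $n\le n^4/m^2$ in this range.

**The hard distributions.** Fix a small constant $\zeta$. Then fix integers $\rho,L,C$, each large in terms of the preceding constants. Choose a multiple of four $d=\Theta(m/n)$ and a number $N=3\cdot2^a=\Theta(n/d)$. We choose the implied constants so that $d\ge48$, $N\ge4Cd$, and the graph below has at most $n/2$ vertices and $m$ edges.

Put $h=\lceil Cd^2/N\rceil$, which is at most $d/2$. Let $\Delta$ be the largest power of two not exceeding $d^2/(96h)$. Then $\Delta\le N/C$, the number $\Delta$ divides $N$, and
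$$N\Delta=\Theta(\min\{m,n^4/m^2\}).$$

There are $N$ variables, divided into groups of size $\Delta$, and $2N$ literals $(i,\pm1)$. Draw $M=\rho N$ clauses, each an ordered triple of literals, in one of two ways.

- **NO.** All literals are independent and uniform.
- **YES.** Choose $\sigma\in\{\pm1\}^N$ uniformly, and give $(i,s)$ the truth value $s\sigma_i$. Draw each clause independently and uniformly, conditioned on the product of its truth values being $+1$.

The variables of the clauses are independent and uniform in both cases. We tell the algorithm the groups of the three variables of every clause.

Discard a clause if its three groups are not distinct, or if one of them occurs in more than $L\Delta$ clauses. A given clause is discarded with probability $O(1/C+\rho/L)$. So with probability at least $0.99$, at most $\zeta M$ clauses are discarded.

Each literal receives a block of size $Ld$, and each clause a block of size $d$. Link each surviving clause to the $6\Delta$ literals of its three groups; there are enough ports for this. Activate exactly the three links to its own literals. Finally, pad the graph as in Section 5.

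Let $n_1=2NLd$ be the number of vertices in literal blocks.

**Lemma 8.** *With probability at least $0.97$, the ratio $\mathrm{OPT}(H)/(2hMn_1)$ is at least $\frac87-O(\zeta)$ in the NO case, and at most $\frac87-\frac1{288}+O(\zeta)$ in the YES case.*

*Proof.* For three points of an ultrametric, let $\Psi$ be the sum of the largest and smallest pairwise distances. It also equals the sum of all three distances minus the largest.

For a partition $P$, let $\psi_P$ be $3$ minus the largest number of the three points that lie in one part. With $P_s$ as in Lemma 1, we have $\Psi=\sum_s\psi_{P_s}$. Any fourth point is separated by $P_s$ from at least $\psi_{P_s}$ of the three. So its total distance to them is at least $\Psi$.

*NO case.* We first claim that, with probability $1-o(1)$, every partition $P$ of the literals satisfies
$$\frac1M\sum_{\text{clauses}}\psi_P\ge\mathbb E\,\psi_P-7\zeta,\tag{6}$$
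where the expectation is over a uniform triple. For partitions into at most $\lceil1/\zeta\rceil$ parts this holds with error $\zeta$, by Hoeffding's inequality and a union bound, since $\rho$ is large. For general $P$, merge its parts by coloring them at random with $\lceil1/\zeta\rceil$ colors. This never increases $\psi$, and it lowers the expectation by at most $6\zeta$.

Now take any tree $T$, and let $T'$ be its restriction to the literal blocks. Choose a random representative of every block. Apply Lemma 6, the observation about a fourth point, and (6) at each of the $n_1$ levels of $T'$. This gives
$$\mathrm{cost}_H(T)\ge2hM\big(\mathbb E\,\Psi-O(\zeta)n_1\big),$$
where $\Psi$ is evaluated at three independent uniform leaves of $T'$. The error term covers discarded clauses and the $O(1/N)$ probability of a repeated literal.

By Fact 1, the three distances have expected sum $2n_1-2/n_1$. The expected largest distance is at most $\frac67n_1$, by induction on the tree. Indeed, if the root splits the leaves in proportions $x$ and $1-x$, the inductive step is
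$$3x(1-x)+\tfrac67\big(x^4+(1-x)^4\big)\le\tfrac67 ,$$
which follows from $x(1-x)\le\frac14$. Hence $\mathbb E\,\Psi\ge\frac87n_1-1$.

*YES case.* Divide the literals into $2^{a+1}$ triples. A quarter of the triples consist of false literals, and each of the others has two true literals and one false. Place the triples at the leaves of a complete binary tree, with the false triples filling one subtree at depth two. Expand each triple into its three blocks.

Consider a subtree containing a fraction $\mu$ of the literals, whose truth values sum to $2N\tau$. A random clause lies inside it with probability $\mu^3+\tau^3$. At depth $j$ we have $\sum\mu^3=4^{-j}$. At depth one, $\sum\tau^3=0$. At depth two,
$$\sum\tau^3=-(1/4)^3+3(1/12)^3=-1/72,$$
and this sum stays negative down to the triples. The expected largest distance in a clause is therefore at least
$$n_1\Big(1-\sum_{j\ge1}2^{-j}4^{-j}+\frac14\cdot\frac1{72}-O(1/N)\Big)=n_1\Big(\frac67+\frac1{288}-O(1/N)\Big).$$
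Any two literals of a clause are independent and uniform, so the three distances have expected sum at most $2n_1$. By Hoeffding's inequality, the average of $\Psi$ over the clauses is at most $(\frac87-\frac1{288}+\zeta)n_1$ with probability $1-o(1)$.

Insert each clause block beside a literal of its closest pair. Its three distances to its literals then sum to at most $\Psi+3(L+M)d$, which is $\Psi+O(\zeta)n_1$ by the choice of $L$. Also $\mathrm{cost}_K\le3NL^3d^3\le\zeta hMn_1$ by the choice of $C$. The last claim of Lemma 6 finishes the proof. ∎

*Proof of Theorem 5.* The padding is the same in both cases and has optimum $O(m^2/n)=O(hMn_1)$. So for small $\zeta$ and $\varepsilon_0$, Lemma 8 shows that an estimator distinguishes the two cases with constant advantage. We show that this takes $\Omega(N\Delta)$ queries.

Reading a link is a *hit* if its literal belongs to a variable of its clause. Upon a hit we reveal the whole clause. Every other link is inactive, whatever the signs.

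In the NO case, a read at an unrevealed clause that has had fewer than $\Delta/2$ reads is a hit with probability at most $2/\Delta$. At most $2q/\Delta$ clauses receive $\Delta/2$ or more of the $q$ reads. So the expected number of revealed clauses is at most $4q/\Delta$.

Associate with each clause the sum over $\mathbb F_2$ of the unit vectors of its three variables. If the vectors of $r$ clauses sum to zero, their $3r$ variable occurrences can be matched into equal pairs. The probability that this happens for some set of $r$ clauses is at most
$$\binom Mr(3r/N)^{3r/2}\le\big(e\rho\sqrt{27r/N}\big)^r .$$
So for a small constant $\gamma$, with probability $1-o(1)$, every set of at most $\gamma N$ clause vectors is linearly independent.

Condition on variables with this property. Since $\sigma$ is uniform, the signs of any $\gamma N$ clauses are uniform and independent in the YES case too. The two transcripts can therefore be coupled to agree until more than $\gamma N$ clauses are revealed. If $q\le\gamma N\Delta/400$, their total variation distance is at most $0.01+o(1)$. ∎

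## 7 Conclusions and Future Directions

Theorems 1 and 4 determine the query complexity of finding a hierarchical clustering of an unweighted graph up to an absolute constant, jointly in the density and the approximation ratio. For weighted graphs, Theorem 3 matches the worst-case lower bound whenever $n^{-1/5}\le\varepsilon\le1$. We have not addressed the streaming and parallel models of [AKLP22].

Estimation is settled only in part. Theorem 5 covers small constant error and $m\le n^{3/2}$, which includes the hardest density. We do not know the complexity of estimation for denser graphs. We also do not know whether a large constant or polylogarithmic factor can be achieved with $n^{4/3-\Omega(1)}$ queries.

## References

[AEGLMN22] S. Apers, Y. Efron, P. Gawrychowski, T. Lee, S. Mukhopadhyay, D. Nanongkai. Cut query algorithms with star contraction. FOCS 2022.

[AKLP22] A. Agarwal, S. Khanna, H. Li, P. Patil. Sublinear algorithms for hierarchical clustering. NeurIPS 2022; arXiv:2206.07633.

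[Alo90] N. Alon. The number of spanning trees in regular graphs. *Random Structures & Algorithms*, 1990.

[BL06] Y. Bilu, N. Linial. Lifts, discrepancy and nearly optimal spectral gap. *Combinatorica*, 2006.

[BOT02] A. Bogdanov, K. Obata, L. Trevisan. A lower bound for testing 3-colorability in bounded-degree graphs. FOCS 2002.

[CC17] M. Charikar, V. Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. SODA 2017.

[CC26] Y. Chen, Y. Chen. Two choices suffice: $k$-out sampling leaves $O(n/k)$ intercomponent edges for $k\ge2$. arXiv:2610.42067.

[Das16] S. Dasgupta. A cost function for similarity-based hierarchical clustering. STOC 2016.

[Fei02] U. Feige. Relations between average case complexity and approximation complexity. STOC 2002.

[FO05] U. Feige, E. Ofek. Spectral techniques applied to sparse random graphs. *Random Structures & Algorithms*, 2005.

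[GHP26] S. Garg, S. He, P. A. Papakonstantinou. Query lower bounds for correlation clustering under memory constraints. arXiv:2605.23104.

[HKTZZ19] J. Holm, V. King, M. Thorup, O. Zamir, U. Zwick. Random $k$-out subgraph leaves only $O(n/k)$ inter-component edges. FOCS 2019.

[HLW06] S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bulletin of the AMS*, 2006.

[KKLMW25] M. Kapralov, A. Kumar, S. Lattanzi, A. Mousavifar, W. Wrzos-Kaminska. Approximating Dasgupta cost in sublinear time from a few random seeds. ICALP 2025.

[Lee14] Y. T. Lee. Probabilistic spectral sparsification in sublinear time. arXiv:1401.0085.
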